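# Tropical matrix groups act faithfully on their common columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shitov proved that every group of tropical $n\times n$ matrices is isomorphic to a group of monomial $n\times n$ matrices. We give a short, self-contained proof. The group permutes the vectors that occur, up to scaling, as a column of every one of its matrices. Choosing a minimal element in a set of at most $n$ vectors shows that this action is faithful.

## 1. Introduction

Let $\mathbb T=\mathbb R\cup\{-\infty\}$, with operations $\max$ and $+$. Juxtaposition denotes the tropical product, so $(AB)_{ij}=\max_k(A_{ik}+B_{kj})$, and the multiple $\lambda v$ of a vector $v$ has entries $\lambda+v_i$. Vectors are ordered entrywise, and $\mathbf 0$ is the vector with all entries $-\infty$.

A *group of tropical matrices* is a subgroup of the multiplicative semigroup $\mathbb T^{n\times n}$. Its identity element may be any idempotent matrix. A matrix is *monomial* if it has exactly one finite entry in each row and each column. The monomial $n\times n$ matrices form a group isomorphic to $\mathbb R\wr S_n$.

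**Theorem** (Shitov [6]). *Every group of tropical $n\times n$ matrices has a faithful representation by tropical monomial $n\times n$ matrices.*

### Previous proofs

Johnson and Kambites [5] settled the case $n=2$. Shitov proved the theorem by induction on $n$, using one lemma for matrices of full row rank and another to reduce the dimension otherwise. Izhakian, Johnson and Kambites [4] independently treated matrices with finite entries, through automorphisms of column spaces and a reduction to full rank. Aird [1, §4] extended the embedding to Schützenberger groups over $\mathbb T$, again by reducing to full rank. Both [1] and [4] also prove finer structure results, which are not considered here.

The shortest earlier route I know is implicit in [1, 4]. The group acts faithfully on the column space of its identity, and it permutes the extremal rays of that space. One then applies the tropical *basis theorem*: the extremal rays of a finitely generated space are represented in every generating set, and they themselves generate the space. This theorem is due to Moller and Wagneur; see [2, Corollary 20] and [3, Corollary 3.4]. On that route, the work lies in the basis theorem.

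### What is new

For a matrix $B$, let $L(B)$ be the set of all multiples $\lambda b$, where $\lambda\in\mathbb T$ and $b$ is a column of $B$. No sums of columns are included. We prove directly that

> every group $G$ of tropical matrices acts faithfully on its set of common columns, $X=\bigcap_{B\in G}L(B)$.

The contribution is this choice of $X$ and the direct proof of faithfulness. The proof uses no rank, linear independence, extremal rays, bases, topology or induction, and it relies on no cited result.

The device of taking a minimal vector under a normalization comes from tropical convexity; see Butkovič, Schneider and Sergeev [2, Theorem 14] and Gaubert and Katz [3, Theorem 3.1]. There it is used to construct generators. Here it is applied to the vectors that distinguish two given matrices, so no generation theorem is needed.

## 2. Proof of the theorem

Let $G\subseteq\mathbb T^{n\times n}$ be a group with identity $E$, and let $X=\bigcap_{B\in G}L(B)$. Inverses are taken in $G$. For each $B\in G$ we have $EB=B$, so $E$ fixes every vector of $L(B)$.

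**Step 1: $G$ acts on $X$ by monomial matrices.** For $A,B\in G$ we have $A\,L(B)=L(AB)$. Hence $AX\subseteq X$, and $G$ acts on $X$ by permutations that commute with scaling.

Since $X\subseteq L(E)$, the set $X\setminus\{\mathbf 0\}$ consists of the real multiples of $m\le n$ pairwise non-proportional vectors $x_1,\dots,x_m$. Thus each $A\in G$ satisfies
$$Ax_k=\lambda_kx_{\sigma(k)}\qquad(k=1,\dots,m)$$
for a unique permutation $\sigma$ and unique reals $\lambda_k$. Let $P_A$ be the monomial matrix with entries $\lambda_k$ in the positions $(\sigma(k),k)$. Then $P_{AB}=P_AP_B$, and $P_A$ determines the action of $A$ on $X$. Adding an identity block makes these matrices $n\times n$.

**Step 2: the action is faithful.** Let $A,A'\in G$ be distinct, say $c:=A_{ij}>A'_{ij}$. Call a vector $v$ a *witness* if
$$(Av)_i=c>(A'v)_i .$$
It suffices to find a witness in $X$. First observe:

$$\text{if }Bx\text{ is a witness, then }L(B)\text{ contains a witness }w\le Bx.\tag{$*$}$$

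Indeed, $Bx$ is the entrywise maximum of $n$ vectors of $L(B)$. Since $A$ preserves maxima, one of them, $w$, has $(Aw)_i=c$. It also has $(A'w)_i\le(A'Bx)_i<c$.

The $j$th column of $E$ is a witness, because $AE=A$ and $A'E=A'$. Since $c$ is finite, at most one multiple of each column of $E$ is a witness. So the witnesses in $L(E)$ form a finite nonempty set. Let $v$ be a minimal one.

Take any $B\in G$. Since $v=B(B^{-1}v)$, observation $(*)$ gives a witness $w\le v$ in $L(B)$. Since $w=Ew$, it then gives a witness $u\le w$ in $L(E)$. Minimality of $v$ forces $u=w=v$, so $v\in L(B)$. As $B$ was arbitrary, $v\in X$. $\blacksquare$

## 3. Consequences and remarks

The other main results of [6] follow as they do there. Part (b) below is the conjecture of Johnson and Kambites [5].

**Corollary.**

(a) *A group has a faithful representation by tropical $n\times n$ matrices if and only if it embeds in $\mathbb R\wr S_n$.*

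(b) *Every such group has a torsion-free abelian normal subgroup of index at most $n!$.*

(c) *If such a group is periodic, its order is at most $n!$.*

*Proof.* Part (a) follows from the theorem, since the monomial matrices form a copy of $\mathbb R\wr S_n=\mathbb R^n\rtimes S_n$. For (b), take the kernel of the projection of the group to $S_n$, which is a subgroup of $\mathbb R^n$. In a periodic group this kernel is trivial, which gives (c). $\blacksquare$

**The common columns need not be a basis.** The matrices
$$\begin{pmatrix}s&-\infty&s\\-\infty&t&t\\-\infty&-\infty&-\infty\end{pmatrix},\qquad s,t\in\mathbb R,$$
form a group isomorphic to $\mathbb R^2$, with identity $E$ at $s=t=0$. Here $X$ consists of the multiples of the first two columns of $E$. For the subgroup $s=t$, the set $X$ also contains the third column of $E$, which is the maximum of the first two. Such dependencies are harmless, because $P_A$ is read off from a permutation of a set and not from coordinates in a basis. This is why the proof needs no reduction to full rank.

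**Other scalars.** The proof uses only that $\mathbb R$ is a linearly ordered group. If scalars are written to the right of vectors, it does not use commutativity either. So for any linearly ordered group $\Gamma$, every group of $n\times n$ matrices over the max-semiring $\Gamma\cup\{-\infty\}$ embeds in $\Gamma\wr S_n$.
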